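# A short proof of delayed blow-up by transport noise for reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti proved that transport noise delays blow-up and enhances diffusion for reaction–diffusion systems with mass control and arbitrary polynomial growth. We give a short proof under the same hypotheses. It shows that the $L^q$ energy can exceed a fixed level only in proportion to the space-time volume of a superlevel set, and that an $L^2$ estimate makes this volume small. No cut-off equation, compactness argument or approximation of the initial data is needed. The proof also gives Agresti's global theorem for decaying mass, and a polynomial bound on the failure probability that is uniform in the noise intensity.

## 1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\ge2$. We write $\|\cdot\|_s$ for the norm of $L^s(\mathbb T^d)$ and $\bar g=\int_{\mathbb T^d}g$.

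**Nonlinearities.** Fix $\nu_1,\dots,\nu_\ell>0$. Let $f_i(t,x,z)\in\mathbb R$ and $F_i(t,x,z)\in\mathbb R^d$, $1\le i\le \ell$, be Borel functions, where $z\in\mathbb R^\ell$. We suppress $(t,x)$ and assume the following, as in [A, Assumption 3.1].

* **(A1) Growth.** There are $h>1$ and $L>0$ such that $|f(z)|\le L(1+|z|)^h$ and $|F(z)|^2\le L(1+|z|)^{h+1}$. Moreover, with $V=L(1+|z|+|z'|)^{h-1}$,
$$|f(z)-f(z')|\le V|z-z'|,\qquad |F(z)-F(z')|^2\le V|z-z'|^2 .$$
* **(A2) Positivity.** If $z\in[0,\infty)^\ell$ and $z_i=0$, then $f_i(z)\ge0$ and $F_i(z)$ depends only on $t$.
* **(A3) Mass control.** There are $\alpha_i>0$ and $a_0,a_1\in\mathbb R$ such that $\sum_i\alpha_if_i(z)\le a_0+a_1\sum_i\alpha_iz_i$ on $[0,\infty)^\ell$.

Put $\mathcal N_i(v)=\operatorname{div}F_i(v)+f_i(v)$. Fix finite exponents
$$\delta\in(1,2),\quad q>\max\Big\{2,\frac{d(h-1)}2,\frac d{d-\delta}\Big\},\quad p\ge\max\Big\{q,\frac2{2-\delta}\Big\},\quad \kappa=p\Big(1-\frac\delta2\Big)-1,$$
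and set
$$\beta=\frac{d(h-1)}{2q}\in(0,1),\qquad \gamma=\frac{4(1-\beta)}{d+2}.$$

**Noise.** Call a real sequence $\theta=(\theta_k)_{k\in\mathbb Z^d\setminus\{0\}}$ *admissible* if it is finitely supported, depends only on $|k|$, and has $\|\theta\|_{\ell^2}=1$. Let $e_{k,j}=e_{-k,j}$, $1\le j\le d-1$, be an orthonormal basis of $k^\perp$. For $\nu>0$ and $c_d=d/(d-1)$, the system is
$$dv_i=[\nu_i\Delta v_i+\mathcal N_i(v)]\,dt+\sqrt{c_d\nu}\sum_{k,j}\theta_k\,e^{2\pi \mathrm i k\cdot x}e_{k,j}\cdot\nabla v_i\circ d\mathbf W^{k,j},\qquad v(0)=v_0 .$$
Here $\mathbf W^{-k,j}$ is the complex conjugate of $\mathbf W^{k,j}$. Taking one $k$ from each pair $\pm k$, the real and imaginary parts of the $\mathbf W^{k,j}$ are independent standard Brownian motions.

As in [A], the system is understood in its Itô form. With $\mu_i=\nu_i+\nu$, this is
$$dv_i=[\mu_i\Delta v_i+\mathcal N_i(v)]\,dt+\sum_nb_n\cdot\nabla v_i\,dW^n,\qquad v(0)=v_0. \tag{1}$$
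The $W^n$ are independent real Brownian motions. The finitely many fields $b_n$ are
$$2\sqrt{c_d\nu}\,\theta_ke_{k,j}\cos(2\pi k\cdot x),\qquad -2\sqrt{c_d\nu}\,\theta_ke_{k,j}\sin(2\pi k\cdot x),$$
again with one $k$ from each pair. They are smooth and satisfy
$$\operatorname{div}b_n=0,\qquad\sum_nb_n\otimes b_n=2\nu I,\qquad \sum_n\Big|\int b_n\cdot g\Big|^2\le4\nu\|\theta\|_{\ell^\infty}^2\|g\|_2^2 . \tag{2}$$
The second relation follows from the radial symmetry of $\theta$. The third is Bessel's inequality, since the $b_n$ are orthogonal in $L^2$.

The deterministic system with increased diffusion is
$$\partial_tu_i=\mu_i\Delta u_i+\mathcal N_i(u),\qquad u(0)=v_0. \tag{3}$$
A *$(p,q)$-solution* of (3) satisfies its time-integrated form and, on compact time intervals $[0,S]$,
$$u\in L^p(t^{p/2-1}dt;H^{1,q}),\qquad \mathcal N(u)\in L^p(t^{p/2-1}dt;H^{-1,q}).$$

Let $(v,\tau)$ be the maximal $(p,\kappa,\delta,q)$-solution of (1), recalled in Section 3.

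**Theorem.** *Let $N\ge1$ and $T\in(0,\infty)$. If $a_0=0$ and $a_1<0$, then $T=\infty$ is also allowed. There is $\nu_*\ge1$ such that the following hold for all $\nu\ge\nu_*$, all admissible $\theta$, and all $v_0\ge0$ with $\|v_0\|_q\le N$.*

1. *Problem (3) has a $(p,q)$-solution $u$ on $[0,T]$ (on $[0,\infty)$ if $T=\infty$). Every local $(p,q)$-solution agrees with it on their common interval.*
2. *For all $r\in(1,\infty)$ and $\varepsilon\in(0,1)$,*
$$\mathbb P\big(\tau\ge T,\ \|v-u\|_{L^r(0,T;L^q)}\le\varepsilon\big)\ \ge\ 1-C_{r,\varepsilon}\|\theta\|_{\ell^\infty}^{\gamma}, \tag{4}$$
*where $C_{r,\varepsilon}$ is independent of $\nu$, $\theta$ and $v_0$.*

Given $\nu_0>0$, take $\nu=\max\{\nu_0,\nu_*\}$, and let $\theta$ be the normalized indicator of $\{n\le|k|\le2n\}$. For large $n$, the right side of (4) exceeds $1-\varepsilon$. For $T<\infty$ this is the main theorem of [A], Theorem 3.5 there. For $T=\infty$ it gives [A, Theorem 3.6].

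## 2. Previous work and what is new

Galeati [G] discovered the scaling limit in which transport noise becomes additional diffusion. Flandoli and Luo [FL] and Flandoli, Galeati and Luo [FGL1] used it to delay blow-up in Hilbert-space settings.

Agresti [A] treated arbitrary $d$ and $h$. His proof has five main parts:

* global theory for an equation with a cut-off that is nonlocal in time;
* a separate analysis of (3) for large diffusivity;
* weak–strong uniqueness;
* tightness and identification of the limit;
* a second cut-off equation and a stability estimate, to reach $L^q$ data.

The case $T=\infty$ also needs a small-data theorem. I know of no other proof at this generality. The recent work of Agresti, Kniely and Tang [AKT] obtains global solutions for complex balanced networks, combining scaling limits and maximal $L^p(L^q)$-regularity with entropy estimates.

The contribution here is the proof. Its main point is the pathwise inequality in Lemma 2(b), which reduces the absence of blow-up in $L^q$ to an $L^2$ estimate. Equations (1) and (3), and finite and infinite $T$, are then handled by one argument. Lemma 1 replaces the approximation of the data. There are two by-products: the rate in (4), uniform in $\nu$, and the norm $L^q$ for $T=\infty$, where [A] has $L^{q_0}$ with $q_0<q$.

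Several ideas are borrowed. Subtracting the stochastic convolution and bounding it by a power of $\|\theta\|_{\ell^\infty}$ is due to Flandoli, Galeati and Luo [FGL2], who treated two-dimensional fluid and Keller–Segel equations in this way. The pathwise $L^q$ balance and the role of subcriticality are as in [A]. The level-set estimate is in the spirit of De Giorgi and Moser.

## 3. Quoted results

The solution in the theorem is the one constructed by Agresti and Veraar. We use the following parts of their local theory [AV, Propositions 3.1 and 3.5, Corollary 2.11(1), Theorem 2.13]. They hold for (1), and also with all $b_n$ replaced by $0$.

There is a unique maximal solution $(v,\tau)$, and almost surely:

* **(L1)** $\tau>0$. On every $[0,t]\subset[0,\tau)$, the integrated form of (1) holds, with $v\in L^p(s^\kappa ds;H^{2-\delta,q})$ and $\mathcal N(v)\in L^p(s^\kappa ds;H^{-\delta,q})$.
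* **(L2)** $v$ is continuous and nonnegative on $(0,\tau)\times\mathbb T^d$, and $v\in L^p_{\rm loc}((0,\tau);H^{1,q})$.
* **(L3)** If $\tau<\infty$, then $\limsup_{t\uparrow\tau}\|v(t)\|_q=\infty$.

These statements are qualitative and concern one fixed noise. They hold equally for solutions that blow up. No result proved in [A] is used.

Besides Sobolev inequalities and basic facts about the linear heat equation, we use three standard tools.

**(T1) Itô's formula** ([K, Section 3], [DHV, Proposition A.1]). Let $g\in C_tL^2\cap L^2_tH^1$ satisfy $dg=(\operatorname{div}G+G_0)\,dt+\sum_nH_n\,dW^n$, with $G,G_0,H_n\in L^2_{t,x}$. If $\psi\in C^2$ and $\psi''$ is bounded, then
$$d\!\int\psi(g)=\int\Big(\psi'(g)G_0-\psi''(g)G\cdot\nabla g+\tfrac12\psi''(g)\sum_nH_n^2\Big)dx\,dt+\sum_n\int\psi'(g)H_n\,dx\,dW^n .$$

**(T2) Stochastic integrals** ([NVW, Theorem 4.7]). In $Y=H^{s,q}$ with $q\ge2$, one has $\mathbb E\|\int_0^tH\,dW^n\|_Y^2\le C\,\mathbb E\int_0^t\|H\|_Y^2$.

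**(T3) Weighted regularity for the heat equation** ([PS], with the embedding $L^q\subset B^0_{q,p}$ for $p\ge q\ge2$). Write $L^p_s=L^p((s,S),(t-s)^{p/2-1}dt)$. If $\partial_tg-\mu\Delta g=G$ on $(s,S)$, then
$$\|g\|_{L^p_s(H^{1,q})}\le C\big(\|g(s)\|_q+\|G\|_{L^p_s(H^{-1,q})}\big),$$
with $C$ independent of $s\in[0,S)$. We need this only to place $u$ in the stated solution class.

Unless stated otherwise, constants may depend on the fixed data, including $N$ and $T$, but not on $\nu$, $\theta$, $v_0$ or the sample path. Set
$$Q=q+h-1,\qquad q_*=q\Big(1+\frac2d\Big),\qquad \frac1m=\frac12-\frac\beta d .$$
Since $0<\beta<1$, we have
$$Q<q_*,\qquad 2<m<\infty,\qquad H^\beta\subset L^m,\qquad \frac{h-1}q+\frac2m=1. \tag{5}$$

## 4. Four lemmas

Lemmas 1 and 2 apply both to (1) and to the case $b_n=0$.

**Lemma 1 (initial values).** *There is a sequence $s_j\downarrow0$ such that $v(s_j)\to v_0$ in $L^q$ almost surely.*

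*Proof.* The claim is qualitative, so constants in this proof may depend on the noise. Let $\mathcal A$ be the drift in (1), and put
$$\Xi(t)=\|v\|_{L^p((0,t),s^\kappa ds;H^{2-\delta,q})}+\|\mathcal A\|_{L^p((0,t),s^\kappa ds;H^{-\delta,q})}.$$
By (L1), $\Xi(t)\to0$ as $t\downarrow0$. Hence the stopping time $\tau_1=1\wedge\tau\wedge\inf\{t<\tau:\Xi(t)\ge1\}$ is positive. Let $\mathcal M$ be the stochastic integral in (1), stopped at $\tau_1$.

With $P_t=e^{t\Delta}$, we have for $t<\tau_1$
$$v(t)-P_tv_0=(1-P_t)v(t)+P_t\int_0^t\mathcal A\,ds+P_t\mathcal M(t).$$
The heat semigroup estimates bound the $L^q$ norm of this by a constant times
$$t^{1-\delta/2}\|v(t)\|_{H^{2-\delta,q}}+t^{-\delta/2}\int_0^t\|\mathcal A\|_{H^{-\delta,q}}\,ds+t^{(1-\delta)/2}\|\mathcal M(t)\|_{H^{1-\delta,q}} .$$

By Hölder's inequality, the second term is at most $C\,\Xi(t)$, which tends to $0$. By (T2) and Hölder's inequality (note that $2\kappa<p-2$), the second moment of the third term is at most
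$$Ct^{1-\delta}\,\mathbb E\int_0^{t\wedge\tau_1}\|v\|_{H^{2-\delta,q}}^2\,ds\le C\,\mathbb E\,\Xi(t\wedge\tau_1)^2\to0 .$$
For the first term, the definition of $\kappa$ gives
$$\int_0^1\mathbb E\Big[\mathbf 1_{t<\tau_1}\big(t^{1-\delta/2}\|v(t)\|_{H^{2-\delta,q}}\big)^p\Big]\frac{dt}t\le1 .$$
Since $\int_0^1dt/t$ diverges, this expectation tends to $0$ along some sequence $t\downarrow0$.

As $P_tv_0\to v_0$ in $L^q$, we get $v(t)\to v_0$ in $L^q$ in probability along that sequence. A subsequence converges almost surely. ∎

For $0<t<\tau$ define
$$y(t)=\sum_i\int(1+v_i)^q,\qquad D(t)=y(t)+\sum_i\int(1+v_i)^{q-2}|\nabla v_i|^2 .$$

**Lemma 2 (growth requires a large superlevel set).** *There are positive constants $M,K,B,C$ with the following property. Put*
$$\rho(t)=\sum_i\big|\{x:v_i(t,x)>M+1\}\big|,\qquad \sigma=\tau\wedge T\wedge\inf\{t\in(0,\tau):y(t)\ge K+2\}.$$
*Then, almost surely:*

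* *(a) $\sum_i\bar v_i(t)\le M$ for $t<\tau\wedge T$. If $T=\infty$, then $\sum_i\bar v_i(t)\le Me^{a_1t}$ for $t<\tau$.*
* *(b) $\sigma>0$, and $\displaystyle y(t)\le K+B\int_0^t\rho\,ds$ for $0<t<\sigma$.*
* *(c) $\displaystyle\int_I\big(\|\nabla v\|_2^2+\|v\|_{q_*}^{q_*}\big)dt\le C(1+|I|)$ for every interval $I\subset(0,\sigma)$.*

*Proof.* Let $\psi\in C^2([0,\infty))$ be convex. By (L2) and localization, (T1) applies to $\int\psi(v_i)$ at positive times. The martingale term vanishes because $\int b_n\cdot\nabla\psi(v_i)=0$. By (2), the Itô correction is $\nu\int\psi''(v_i)|\nabla v_i|^2$; it is $0$ if $b_n=0$. In both cases $\int\psi(v_i)$ is locally absolutely continuous on $(0,\tau)$, and
$$\frac d{dt}\int\psi(v_i)+\nu_i\int\psi''(v_i)|\nabla v_i|^2\le\int\big(\psi'(v_i)f_i(v)-\psi''(v_i)F_i(v)\cdot\nabla v_i\big).$$

Take $\psi(z)=z$, multiply by $\alpha_i$ and sum. Then (A3), Gronwall's inequality and Lemma 1 give (a).

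Next take $\psi(z)=(1+z)^q$, and apply Young's inequality to the term containing $F_i$. By (A1) and the trivial bound $y\le\sum_i\int(1+v_i)^Q$, there are $c,C_0>0$ such that
$$y'+2cD\le C_0\sum_i\int(1+v_i)^Q. \tag{6}$$
The Gagliardo–Nirenberg inequality $\int|\phi|^{2+4/d}\le C\|\phi\|_2^{4/d}\|\phi\|_{H^1}^2$, with $\phi=(1+v_i)^{q/2}$, gives
$$\sum_i\int(1+v_i)^{q_*}\le C_1y^{2/d}D. \tag{7}$$
For all $z\ge0$ and $\Lambda\ge1$,
$$(1+z)^Q\le(M+2)^Q+\Lambda^Q\,\mathbf 1_{z>M+1}+\Lambda^{Q-q_*}(1+z)^{q_*}. \tag{8}$$
Indeed, the first term suffices if $z\le M+1$, the third if $1+z>\Lambda$, and the second otherwise.

Set $K=\max\{\ell(1+N)^q,\ C_0\ell(M+2)^Q/c\}$. Since $Q<q_*$, we can choose $\Lambda$ with $C_0C_1(K+2)^{2/d}\Lambda^{Q-q_*}\le c$. Set $B=C_0\Lambda^Q$. Combining (6)–(8),
$$y'+cD\le cK+B\rho\qquad\text{for a.e. }t<\tau\wedge T\text{ with }y(t)\le K+2. \tag{9}$$

Since $D\ge y$, at these times
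$$\frac d{dt}(y-K)_+\le B\rho\le B\ell .$$
By Lemma 1 and the choice of $K$, $(y(s_j)-K)_+\to0$. So, for large $j$, $y$ cannot reach $K+2$ within time $1/(B\ell)$ after $s_j$. Hence $\sigma\ge\tau\wedge T\wedge(B\ell)^{-1}>0$. Integrating from $s_j$ to $t<\sigma$ and letting $j\to\infty$ proves (b).

Finally, (9) gives $c\int_ID\le K+2+(cK+B\ell)|I|$. Together with (7) and $\|\nabla v\|_2^2\le D$, this proves (c). ∎

The time $\sigma$ is a stopping time. Define the stochastic convolution $Z$ by
$$dZ_i=\mu_i\Delta Z_i\,dt+\mathbf 1_{t<\sigma}\sum_nb_n\cdot\nabla v_i\,dW^n,\qquad Z(0)=0 .$$
For finite $S\le T$, Lemma 2(c) shows that the noise coefficients lie in $L^2(\Omega\times(0,S)\times\mathbb T^d)$. Thus $Z$ has paths in $C([0,S];L^2)\cap L^2(0,S;H^1)$. Put
$$X_S=\int_0^S\|Z\|_m^2\,dt .$$

**Lemma 3 (the stochastic convolution is small).** $\ \mathbb EX_S\le C_S\|\theta\|_{\ell^\infty}^\gamma$.

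*Proof.* The energy identity for $Z_i$, together with (2) and Lemma 2(c), gives
$$\mathbb E\int_0^S\|\nabla Z_i\|_2^2\,dt\le\frac\nu{\mu_i}\,\mathbb E\int_0^{\sigma\wedge S}\|\nabla v_i\|_2^2\,dt\le C_S .$$
For $t<\sigma$ we have $\|v_i\|_2^2\le K+2$. Since $b_n\cdot\nabla v_i=\operatorname{div}(b_nv_i)$, the last part of (2) bounds the Fourier coefficients:
$$\sum_n\big|\widehat{b_n\cdot\nabla v_i}(k)\big|^2\le16\pi^2|k|^2\nu\|\theta\|_{\ell^\infty}^2(K+2).$$
Hence $\widehat Z_i(t,0)=0$. For $k\ne0$, Itô's isometry gives
$$\mathbb E|\widehat Z_i(t,k)|^2\le16\pi^2|k|^2\nu\|\theta\|_{\ell^\infty}^2(K+2)\int_0^te^{-8\pi^2\mu_i|k|^2s}ds\le2(K+2)\|\theta\|_{\ell^\infty}^2 .$$
Use this bound for $|k|\le R$ and the gradient bound for $|k|>R$. For $R\ge1$, (5) then yields
$$\mathbb EX_S\le C\,\mathbb E\int_0^S\|Z\|_{H^\beta}^2\,dt\le C_S\big(R^{d+2\beta}\|\theta\|_{\ell^\infty}^2+R^{2\beta-2}\big).$$
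Take $R=\|\theta\|_{\ell^\infty}^{-2/(d+2)}$. ∎

**Lemma 4 (a deterministic $L^2$ estimate).** *Let $\nu\ge1$ and $0<t_1\le S<\infty$. Suppose that $w\in L^2_{\rm loc}((0,t_1);H^1)$ solves $\partial_tw_i=\mu_i\Delta w_i+\operatorname{div}G_i+g_i$, where*
$$|g|\le V(|w|+\zeta),\qquad|G|^2\le V(|w|+\zeta)^2,\qquad\sup_t\|V(t)\|_{q/(h-1)}\le A,$$
*and $0\le\zeta\in L^2(0,t_1;L^m)$. Then*
$$\sup_{0<t<t_1}\|w(t)\|_2^2+\nu\int_0^{t_1}\|\nabla w\|_2^2\,dt\le C_{A,S}\Big(\liminf_{s\downarrow0}\|w(s)\|_2^2+\int_0^{t_1}\|\zeta\|_m^2\,dt\Big).$$

*Proof.* By Hölder's inequality and (5), $\int V|\phi\chi|\le A\|\phi\|_m\|\chi\|_m$. In particular $\partial_tw\in L^2_{\rm loc}H^{-1}$, so we may test the equation with $w$:
$$\frac d{dt}\|w\|_2^2+2\nu\|\nabla w\|_2^2\le\tfrac12\|\nabla w\|_2^2+CA\big(\|w\|_m^2+\|\zeta\|_m^2\big).$$
We have $\|w\|_m\le C\|w\|_2^{1-\beta}\|w\|_{H^1}^\beta$ with $\beta<1$. By Young's inequality, the right side is therefore at most $\|\nabla w\|_2^2+C_A(\|w\|_2^2+\|\zeta\|_m^2)$. Absorb the gradient term and apply Gronwall's inequality. ∎

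## 5. Proof of the theorem

Assume throughout that $\nu\ge1$.

### Step 1. No blow-up

If $T<\infty$, put $S_0=T$. If $T=\infty$, choose $S_0>0$ with $BM\int_{S_0}^\infty e^{a_1t}dt\le\frac13$.

On $(0,\sigma\wedge S_0)$, the difference $w=v-Z$ solves
$$\partial_tw_i=\mu_i\Delta w_i+\operatorname{div}F_i(v)+f_i(v)$$
path by path. Apply Lemma 4 with $V=L(1+|v|)^{h-1}$ and $\zeta=1+|Z|$. The bound on $V$ holds because $y\le K+2$, and Lemma 1 gives $\liminf_{s\downarrow0}\|w(s)\|_2\le N$. We obtain
$$\int_0^{\sigma\wedge S_0}\|\nabla w\|_2^2\,dt\le\frac C\nu(1+X_{S_0}).$$

Since $\bar v_i\le M$, the inequalities of Chebyshev and Poincaré give
$$\rho\le\|v-\bar v\|_2^2\le2\|\nabla w\|_2^2+2\|Z\|_m^2 .$$
If $T=\infty$, then for $t>S_0$ we use instead $\rho(t)\le\sum_i\bar v_i(t)\le Me^{a_1t}$. In both cases,
$$B\int_0^\sigma\rho\,dt\le\frac13+C_2\Big(\frac1\nu+X_{S_0}\Big).$$

Set
$$\nu_*=\max\{1,3C_2\},\qquad\Omega_0=\{X_{S_0}\le1/(3C_2)\},$$
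and let $\nu\ge\nu_*$. On $\Omega_0$, Lemma 2(b) gives $y\le K+1$ on $(0,\sigma)$. By continuity of $y$, this forces $\sigma=\tau\wedge T$. By (L3), it follows that $\tau>T$ if $T<\infty$, and $\tau=\infty$ if $T=\infty$. Thus $\sigma=T$ on $\Omega_0$. By Lemma 3 and Markov's inequality,
$$\mathbb P(\Omega_0^c)\le C\|\theta\|_{\ell^\infty}^\gamma. \tag{10}$$

### Step 2. The deterministic solution

Step 1 also applies with $b_n=0$. Then $Z=0$, so $\Omega_0$ has full probability. Any typical path is therefore a solution $u$ of (3) up to time $T$ that satisfies (L1), (L2), the bound $y\le K+1$, and Lemma 2 with $\sigma=T$.

It remains to check that $u$ is the unique $(p,q)$-solution. Constants in this check may depend on $\nu$.

Let $1/a=1/q+1/d$. Then $a>1$ and $L^a\subset H^{-1,q}$. With $\phi=1+|u|$, which is bounded in $L^q$,
$$\|\mathcal N(u)\|_{H^{-1,q}}\le C\Big(\|\phi\|_{ha}^h+\|\phi\|_{q(h+1)/2}^{(h+1)/2}\Big)\le C\big(1+\|u\|_{H^{1,q}}\big)^\beta. \tag{11}$$
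The last step is Gagliardo–Nirenberg interpolation between $L^q$ and $H^{1,q}$. It produces the powers $(2\beta-1)_+\le\beta$ and $\beta$ of $\|\phi\|_{H^{1,q}}$, respectively.

Fix a finite $S\le T$. For $s>0$, the quantity $J_s=\|u\|_{L^p_s(H^{1,q})}$ is finite by (L2). By (T3) and (11), $J_s\le C(1+J_s^\beta)$ uniformly in $s$. Since $\beta<1$, $J_s$ stays bounded as $s\downarrow0$. Monotone convergence and (11) show that $u$ is a $(p,q)$-solution.

Now let $\tilde u$ be any local $(p,q)$-solution, and let $p'=p/(p-1)<2$. Duhamel's formula and Hölder's inequality give
$$\|\tilde u_i(t)-e^{t\mu_i\Delta}v_{0,i}\|_q\le C\int_0^t\frac{\|\mathcal N(\tilde u)\|_{H^{-1,q}}}{(t-s)^{1/2}}\,ds\le C\|\mathcal N(\tilde u)\|_{L^p((0,t),s^{p/2-1}ds;H^{-1,q})},$$
because $\int_0^t(t-s)^{-p'/2}s^{p'/2-1}ds$ is finite and independent of $t$. So $\tilde u$ is locally bounded in $L^q$, and $\tilde u(t)\to v_0$ in $L^q$ as $t\downarrow0$. This applies in particular to $u$.

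Lemma 4, with $w=u-\tilde u$, $V=L(1+|u|+|\tilde u|)^{h-1}$ and $\zeta=0$, now gives $\tilde u=u$. This proves part 1.

### Step 3. Comparison

Work on $\Omega_0$, and let $S\le T$ be finite. The function $w=v-u-Z$ solves
$$\partial_tw_i=\mu_i\Delta w_i+\mathcal N_i(v)-\mathcal N_i(u).$$
By Lemma 1 and Step 2, $w(s_j)\to0$ in $L^2$. Apply Lemma 4 with $V=L(1+|v|+|u|)^{h-1}$ and $\zeta=|Z|$. Since $v-u=w+Z$, we get
$$\|v-u\|_{L^2((0,S)\times\mathbb T^d)}^2\le C_SX_S. \tag{12}$$

Let $I\subset(0,T)$ be a bounded interval. By Lemma 2, $v-u$ is bounded in $L^{q_*}(I\times\mathbb T^d)$ and in $L^\infty(I;L^q)$, by constants that depend on $I$ only through $|I|$. Interpolate $L^q(I\times\mathbb T^d)$ between $L^1$ and $L^{q_*}$. Then use Hölder's inequality in time if $r\le q$, or the $L^\infty(I;L^q)$ bound if $r>q$. This gives $\eta=\eta(d,q,r)>0$ such that
$$\|v-u\|_{L^r(I;L^q)}\le C_{r,|I|}\,\|v-u\|_{L^1(I\times\mathbb T^d)}^\eta. \tag{13}$$

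If $T<\infty$, take $S=T$. If $T=\infty$, then (13) and Lemma 2(a) give
$$\|v-u\|_{L^r(j,j+1;L^q)}\le C_re^{\eta a_1j},\qquad j=0,1,2,\dots$$
As $a_1<0$, we can then choose an integer $S=S(r,\varepsilon)$ with $\|v-u\|_{L^r(S,\infty;L^q)}\le\varepsilon/2$.

In both cases, (12) and (13) show that on $\Omega_0$,
$$\|v-u\|_{L^r(0,T;L^q)}\le\frac\varepsilon2+C_{r,S}X_S^{\eta/2}.$$
By Lemma 3 and Markov's inequality, the last term exceeds $\varepsilon/2$ with probability at most $C_{r,\varepsilon}\|\theta\|_{\ell^\infty}^\gamma$. Together with (10), this proves (4). ∎
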